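\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\pgl}[1]{\mathbb{P}GL(#1)}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Cross-ratios and dense orbits]{Cross-ratios and dense $\mathbb{P}GL$-orbits in products of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
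We prove that $\pgl{n}$ has no dense orbit on $\prod_{i=1}^k Gr(d_i;n)$ if and only if spans and intersections of the $k$ subspaces produce, for some $m\geq 1$, four general $m$-dimensional subspaces of a $2m$-dimensional space. This proves a conjecture of Coskun, Hadian and Zakharov. The result holds in every characteristic, and also for products of flag varieties and for tree varieties. We deduce a numerical criterion for density in terms of Schubert calculus. We also reduce the classification of dense vectors with $|d_i-d_j|\leq s$ to ambient dimension less than $5s/2$, and we carry it out for $s=3$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

Four distinct points of $\PP^1$ have a cross-ratio, so $\pgl{2}$ has no dense orbit on $(\PP^1)^4$. Four general $m$-dimensional subspaces of a $2m$-dimensional space behave in the same way. Two of them split the space, and the other two are graphs of isomorphisms $f$ and $g$ between the summands. The conjugacy class of $f^{-1}g$ is an invariant, the matrix cross-ratio. In this paper, we show that every product of Grassmannians without a dense orbit contains an obstruction of this kind.

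We work over an algebraically closed field of any characteristic. Let $U_1,\dots,U_k$ be subspaces of an $n$-dimensional space $V$, with dimension vector $\dd=(d_1,\dots,d_k;n)$. Following \cite{CHZ}, call $\dd$ \emph{dense} if $\pgl{n}$ has a dense orbit on $\prod_i Gr(d_i;n)$, and \emph{sparse} otherwise. Call $\dd$ \emph{trivially sparse} if it violates the necessary condition
\begin{equation}\label{e:count}
\sum_{i=1}^k d_i(n-d_i)\leq n^2-1 .
\end{equation}
Exponents will denote repeated entries.

\begin{pro}[Koll\'ar, see \cite{CHZ}]\label{q:main}
Characterize the dense dimension vectors.
\end{pro}

Popov \cite{P1} proved that \eqref{e:count} is sufficient when the $d_i$ are equal. Coskun, Hadian and Zakharov treated vectors with $k\leq 4$ and vectors with small entries. They also proved that a vector with $|d_i-d_j|<3$ is dense unless it is trivially sparse or can be reduced to one of an explicit list of exceptions \cite[Theorem 7.2]{CHZ}. Coskun, Eken and Yun \cite{CEY} and Coskun and G\"und\"uz \cite{CG} settled several families of products of flag varieties, constructing the obstructions case by case. In another direction, Popov \cite{P2} observed that $\dd$ is dense exactly when its canonical decomposition, in the sense of Kac \cite{Kac}, consists of real roots. This can be tested with the algorithm of \cite{DW}, but the test does not construct an obstruction from the subspaces.

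\begin{ex}[{\cite[\S1]{CHZ}}]\label{ex-1}
For $n\geq3$, the vector $(1,1,n-1,n-1;n)$ of two points and two hyperplanes satisfies \eqref{e:count}. It is sparse, because the hyperplanes cut two more points on the line through the two points. The resulting vector $(1^4;2)$ violates \eqref{e:count}.
\end{ex}

Coskun, Hadian and Zakharov conjectured that every sparse vector is explained in this way, by a trivially sparse configuration built with spans and intersections \cite[\S1]{CHZ}. A weaker form in \cite[\S8]{CHZ} allows projections as well.

To state the conjecture precisely, say that a subspace is \emph{derived} if it is given by a fixed expression in $0,V,U_1,\dots,U_k$ using $+$ and $\cap$. Its dimension is constant for general $U_i$. A configuration of derived subspaces of a derived subspace is \emph{general} if, for general $U_i$, it lies in any prescribed dense invariant open set of configurations with its dimension vector. This requirement is essential: four general points of $\PP^2$ produce further points, although $(1^4;3)$ is dense.

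\begin{thm}\label{t:main}
For every dimension vector $\dd$, the following are equivalent.
\begin{enumerate}
\item The vector $\dd$ is sparse.
\item There is a nonzero derived subspace $P$ such that the configuration $(U_1\cap P,\dots,U_k\cap P)$ in $P$ is general and trivially sparse.
\item There are four derived subspaces that form a general configuration with dimension vector $(m^4;2m)$ in their span, for some $m\geq 1$.
\end{enumerate}
In \textup{(2)}, one can choose $P$ so that two configurations in a suitable dense open set are isomorphic if and only if their restrictions to $P$ are. The same statements hold for all products of partial flag varieties and, more generally, all tree varieties.
\end{thm}

Thus the conjecture holds in its stronger form, without projections. The theorem extends the description of \cite[Theorem 7.2]{CHZ}, sparsity by reduction to known obstructions, to all dimension vectors, with the single family of obstructions $(m^4;2m)$. We show further that derived cross-ratios account for all the moduli of the configuration (Theorem \ref{t:cross}). The result does not extend to arbitrary incidence relations (Example \ref{ex-cycle}).

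We also obtain numerical statements. Corollary \ref{c:schubert} characterizes all sparse vectors by a product of rectangular Schubert classes. Theorem \ref{t:bal} reduces the case $|d_i-d_j|\leq s$ to a finite list for every $s$, and gives the list for $s=3$. We do not give a closed list of all dense vectors.

Schofield \cite{S2} proved that moduli spaces of quiver representations of Schur root dimension are birational to spaces of tuples of matrices up to conjugation. The difficulty here is to reach such matrices using only spans and intersections inside $V$. Gelfand and Ponomarev \cite{GP} studied what these operations produce for special families of rigid configurations (see also \cite{DR}). Our tool is an inequality of Brascamp--Lieb type, which turns a stability condition into the existence of a derived subspace.

\smallskip
\noindent{\bf Organization of the paper:} In \S\ref{sec-setup}, we fix notation and prove the inequality. In \S\ref{sec-core}, we construct the subspace $P$. In \S\ref{sec-cross}, we construct the cross-ratios and prove Theorem \ref{t:main}. In \S\ref{sec-bal}, we treat vectors whose entries are close together. In \S\ref{sec-further}, we give examples and open questions.

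\section{Setup and the main lemma}\label{sec-setup}

In this section, we prove a criterion for two configurations to be separated by spans and intersections.

Let $T$ be a finite tree with root $o$ and with all edges directed towards $o$. A \emph{configuration} $M$ is a finite-dimensional space $M_o$ with subspaces $M_v$, $v\in T$, such that $M_v\subset M_w$ for every edge $v\to w$. The configurations with dimension vector $\dd=(d_v)$ in a fixed space of dimension $n=d_o$ form the \emph{tree variety} $X(\dd)$ of \cite{CEY}. A star gives a product of Grassmannians, and a union of chains joined at $o$ gives a product of flag varieties.

Configurations are the representations of the quiver $T$ whose arrows are injective. They form a dense open subset of the representation space $\Rep(\dd)$. We use the following standard facts, writing $\Ext$ for $\Ext^1$ and identifying a representation with its dimension vector in numerical formulas. The Euler form
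$$\langle \dd,\ee\rangle=\sum_v d_ve_v-\sum_{v\to w}d_ve_w$$
satisfies $\langle A,B\rangle=\dim\Hom(A,B)-\dim\Ext(A,B)$. If $\Ext(A,B)=0$, then $\Ext(A',B')=0$ for every subrepresentation $A'$ of $A$ and every quotient $B'$ of $B$. The orbit of $M$ has codimension $\dim\Ext(M,M)$, and $M$ is \emph{rigid} if this number is zero. Rigid representations with the same dimension vector are isomorphic.

Put $q(\dd)=\langle\dd,\dd\rangle$. Then $\dim X(\dd)=n^2-q(\dd)$, and we call $\dd\neq0$ \emph{trivially sparse} if $q(\dd)\leq0$. Let $\mu(\dd)$ be the codimension of a general orbit in $X(\dd)$, so that $\dd$ is dense if and only if $\mu(\dd)=0$.

A \emph{lattice polynomial} $P$ is an expression in $0$ and variables $x_v$, $v\in T$, using $+$ and $\cap$. Setting $x_v=M_v$ gives a subspace $P(M)$. These subspaces form a modular lattice $L(M)$ of finite length. Induction on the expression shows that
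\begin{equation}\label{e:funct}
P(A\oplus B)=P(A)\oplus P(B),\qquad f(P(A))\subset P(B)\quad\text{for }f\in\Hom(A,B).
\end{equation}

All these objects are defined over the prime field $F$. We may therefore assume that the ground field $\Omega$ has infinite transcendence degree over $F$. A representation is \emph{generic} if, in suitable bases, the entries of its matrices are algebraically independent over $F$. Several generic representations are \emph{independent} if this holds for all their entries together. Up to isomorphism, two generic configurations with the same dimension vector differ by an automorphism of $\Omega$, so $\dim P(M)$ is the same for both. An invariant constructible condition defined over $F$ holds for generic $M$ if and only if it holds on a dense open set. In particular, a derived configuration is general if and only if it is generic for generic $M$.

A \emph{weight} is a vector $\theta\in\mathbb{R}^T$, and we write $\theta(M)=\sum_v\theta_v\dim M_v$. A map $\phi$ from $L(M)$ to the subspaces of a finite-dimensional space is \emph{additive} if $\phi(0)=0$ and $\phi(x+y)=\phi(x)+\phi(y)$. Such a map preserves inclusions, but it need not come from a linear map.

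\begin{lemma}\label{l:main}
Let $\phi$ be an additive map on $L(M)$. If $\theta(N)\leq\theta(M)$ for every subconfiguration $N\subset M$, then $\sum_v\theta_v\dim\phi(M_v)\geq0$.
\end{lemma}

\begin{proof}
Call $N\subset M$ \emph{admissible} if all $N_v$ lie in $L(M)$, and write $\phi N=(\phi(N_v))_v$. For admissible $N\subset N'$, let $C(N,N')$ be the cone of weights with $\theta(N'')\leq\theta(N')$ for all admissible $N''$ with $N\subset N''\subset N'$. We prove by induction on the total dimension of $N'/N$ that
\begin{equation}\label{e:claim}
\theta(\phi N')\geq\theta(\phi N)\qquad\text{for all }\theta\in C(N,N').
\end{equation}
The lemma is the case $N=0$, $N'=M$.

Let $S=\{v: N_v\neq N'_v\}$, which we may assume is nonempty. Only the coordinates of $\theta$ in $S$ matter, so we regard $C=C(N,N')$ as a polyhedral cone in $\mathbb{R}^S$. Replacing $N_v$ by $N'_v$ one vertex at a time, from the root outwards, gives a chain of admissible configurations. If both $\theta$ and $-\theta$ lie in $C$, then $\theta$ is constant on this chain, so $\theta=0$. Hence $C$ contains no line. Since \eqref{e:claim} is linear in $\theta$, we may assume that $\theta$ spans an extremal ray of $C$.

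Suppose that $\theta(N'')=\theta(N')$ for some admissible $N''$ strictly between $N$ and $N'$. Then $\theta$ lies in $C(N,N'')$ and in $C(N'',N')$, and we conclude by induction.

Otherwise, the only nontrivial defining inequality of $C$ that can be an equality at $\theta$ is $\theta(N)\leq\theta(N')$. An extremal ray satisfies $|S|-1$ independent equalities, so there are two cases.

$\bullet$ If $S=\{v\}$, then $\theta_v\geq0$, and \eqref{e:claim} is clear.

$\bullet$ If $S=\{v,w\}$ and $\theta(N)=\theta(N')$, we may assume that $\theta_v>0>\theta_w$. There must be an edge $v\to w$, since otherwise enlarging $N$ at $v$ alone would give an admissible $N''$ with $\theta(N'')>\theta(N')$. Now consider the two admissible configurations whose spaces at $(v,w)$ are
$$(N'_v\cap N_w,\ N_w)\qquad\text{and}\qquad(N'_v,\ N'_v+N_w).$$
Their weights are at most $\theta(N)=\theta(N')$. This forces $N'_v\cap N_w=N_v$ and $N'_v+N_w=N'_w$. Hence $N'_v/N_v\cong N'_w/N_w$ and $\theta_w=-\theta_v$. By additivity, $\phi(N'_w)=\phi(N'_v)+\phi(N_w)$. Thus $\phi(N'_v)/\phi(N_v)$ maps onto $\phi(N'_w)/\phi(N_w)$, which gives \eqref{e:claim}.
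\end{proof}

\begin{rem}
The induction by extremal weights and critical subspaces comes from the theory of Brascamp--Lieb inequalities \cite{BCCT,Val}. An inequality for submodular functions on modular lattices, corresponding to the case of a star, appears in \cite[Lemma 3.3]{Sub}. The map $\phi$ in the next proof is a standard device for subdirect products of lattices \cite{Wil}.
\end{rem}

\begin{lemma}\label{l:sep}
Let $A$ and $B$ be configurations. Suppose that some weight $\theta$ is nonnegative on every quotient representation of $A$ and negative on every nonzero subconfiguration of $B$. Then there is a lattice polynomial $P$ with $P(A)=A_o$ and $P(B)=0$.
\end{lemma}

\begin{proof}
For $x\in L(A)$, the subspaces $y\in L(B)$ with $x\oplus y\in L(A\oplus B)$ form a nonempty set closed under intersection. Let $\phi(x)$ be its smallest element. Then $\phi(0)=0$ and $\phi(A_v)\subset B_v$. Adding $x\oplus\phi(x)$ and $x'\oplus\phi(x')$ shows that $\phi(x+x')\subset\phi(x)+\phi(x')$. Intersecting them shows that $\phi(x)\subset\phi(x')$ when $x\subset x'$. Hence $\phi$ is additive.

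By Lemma \ref{l:main}, the subconfiguration $\phi A$ of $B$ has nonnegative weight, so it is zero. Therefore $A_o\oplus0\in L(A\oplus B)$.
\end{proof}

\section{Reduction to the core}\label{sec-core}

In this section, we construct a single derived subspace that carries all the invariants of a generic configuration.

A dimension vector $\beta$ is a \emph{Schur root} if a generic representation $B$ of dimension $\beta$ has $\End(B)=\Omega$. In that case $\dim\Ext(B,B)=1-q(\beta)$. We call $\beta$ and $B$ \emph{real} if $q(\beta)=1$ and \emph{imaginary} if $q(\beta)\leq0$. We need three known results, valid in every characteristic.

\begin{enumerate}
\item[(A)] Every $\dd$ has a \emph{canonical decomposition} $\dd=\sum_j\beta_j$ into Schur roots. The generic representations of dimension $\dd$ are the direct sums of independent generic representations $B^j$ of dimensions $\beta_j$, and $\Ext(B^i,B^j)=0$ for $i\neq j$. See \cite{Kac} and \cite[\S2]{S1}.
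\item[(B)] The entries of a Schur root with $q(\beta)=0$ have greatest common divisor $1$. See \cite[Theorem 3.8]{S1}.
\item[(C)] If $A$ and $B$ are indecomposable and $\Ext(B,A)=0$, then every nonzero map $A\to B$ is injective or surjective \cite[Lemma 4.1]{HR}.
\end{enumerate}

The next lemma is also due to Schofield \cite{S1}. We include its short proof.

\begin{lemma}\label{l:gen}
Let $M$ be generic of dimension $\dd$, and let $N\subset M$ have dimension $\ee$.
\begin{enumerate}
\item We have $\langle\ee,\dd-\ee\rangle\geq0$. If equality holds, then $N$ is generic, and $\ee$ is dense whenever $\dd$ is dense.
\item If $\dd$ is a Schur root and $N\neq0,M$, then the weight $\theta_{\dd}=\langle\dd,\cdot\rangle-\langle\cdot,\dd\rangle$ satisfies $\theta_{\dd}(N)<0=\theta_{\dd}(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs consisting of a point of $\Rep(\dd)$ and a subrepresentation of dimension $\ee$ form a vector bundle $Y$ over $\prod_vGr(e_v;d_v)$. Its dimension is $\dim\Rep(\dd)+\langle\ee,\dd-\ee\rangle$. By hypothesis $Y$ dominates $\Rep(\dd)$, which gives the inequality. In the case of equality, $(M,N)$ is a generic point of $Y$, and a dense orbit in $\Rep(\dd)$ lifts to a dense orbit in $Y$. Every representation of dimension $\ee$ occurs in some pair, so (1) follows.

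In (2), we have $\Hom(M/N,N)=0$ because $\End(M)=\Omega$, and $\Ext(M/N,N)\neq0$ because $M$ is indecomposable. Hence $\theta_{\dd}(N)=\langle M/N,N\rangle-\langle N,M/N\rangle<0$.
\end{proof}

\begin{defi}
Let $M$ be a generic configuration. Write $M=B\oplus E$, where $B$ is the sum of the imaginary summands in (A) and $E$ is the sum of the real ones. The \emph{core} of $M$ is the intersection $K$ of the kernels of all maps $M\to E$.
\end{defi}

Note that $E$ is rigid, that $K\subset B$, and that $K_v=M_v\cap K_o$.

\begin{thm}\label{t:core}
Let $M$ be a generic configuration of dimension $\dd$, and let $\ee$ be the dimension vector of its core $K$.
\begin{enumerate}
\item There is a lattice polynomial $P$ with $K_o=P(M)$.
\item The configuration $K$ is generic, and $\langle\ee,\dd-\ee\rangle=0$.
\item All indecomposable summands of $K$ are imaginary, and $\Hom$ and $\Ext$ vanish between any two of them. Moreover, $\mu(\ee)=\mu(\dd)$. If $\dd$ is dense, then $K=0$. If $\dd$ is sparse, then $\ee$ is trivially sparse.
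\item Two generic configurations of dimension $\dd$ with isomorphic cores are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Put $I=B/K$. Then $M/K=I\oplus E$ embeds in a direct sum of copies of $E$. Since $\Ext(E,E)=\Ext(E,B)=0$, we get
$$\Ext(M/K,E)=0,\qquad\Ext(I,B)=0,\qquad\Ext(I,I)=0.$$
By the first equality, every map $K\to E$ extends to $M$, and so it is zero. Thus $\Hom(K,E)=0$, and hence $\Hom(K,M/K)=0$.

(1) Take $\theta=-\langle\cdot,E\rangle$. If $N$ is a quotient of $K$, then $\Hom(N,E)=0$, so $\theta(N)\geq0$. If $0\neq N\subset E$, then $\Ext(N,E)=0$ and $\Hom(N,E)\neq0$, so $\theta(N)<0$. Lemma \ref{l:sep} gives $P$ with $P(K)=K_o$ and $P(E)=0$. By \eqref{e:funct}, the subspace $P(M)$ contains $K_o$ and is killed by every map $M\to E$. Hence $P(M)=K_o$.

(2) Since $\Hom(K,M/K)=0$, we have $\langle K,M/K\rangle\leq0$. By Lemma \ref{l:gen}, equality holds and $K$ is generic. It also follows that $\Ext(K,I)=0$.

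(3) Let $B^j$ be the imaginary summands of $M$. We first check that $\Hom(B^i,B^j)=0$ for $i\neq j$. By (C), a nonzero map would be injective or surjective. Then $\Ext(B^j,B^i)=0$ would force $B^i$ or $B^j$, respectively, to be rigid, which is false.

We have $K=\bigoplus K^j$ and $I=\bigoplus I^j$, where $K^j=K\cap B^j$ and $I^j=B^j/K^j$. A nonzero map $I^i\to B^j$ gives a nonzero map $B^i\to B^j$, which must be an isomorphism. Then $B^i=I^i$ would be rigid. Hence $\Hom(I,B)=0$.

We now know that both $\Hom$ and $\Ext$ vanish on the pairs $(K,I)$ and $(I,B)$. The long exact sequences give
$$\Ext^t(K^i,K^j)\cong\Ext^t(K^i,B^j)\cong\Ext^t(B^i,B^j)\qquad(t=0,1).$$
So the $K^j$ are the indecomposable summands of $K$, they are mutually orthogonal, and $q(K^j)=q(B^j)\leq0$. Therefore $q(\ee)\leq0$ and
$$\mu(\ee)=\dim\Ext(K,K)=\dim\Ext(B,B)=\dim\Ext(M,M)=\mu(\dd).$$
Finally, $K\neq0$ exactly when $B\neq0$, that is, when $\dd$ is sparse.

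(4) The representations $E$ and $I$ are rigid, so they are determined by $\dd$. Let $\xi\in\Ext(I,K)$ be the class of $0\to K\to B\to I\to0$. Since $\Hom(I,B)=\Ext(I,B)=0$, the connecting map $\End(I)\to\Ext(I,K)$ is bijective. Thus $\xi$ is a free generator of $\Ext(I,K)$ over $\End(I)$. Two free generators differ by an automorphism of $I$, so they have isomorphic middle terms. Hence $K$ determines $B$ and $M$.
\end{proof}

The passage between $B$ and $K$ is a universal extension, as in Ringel's reflection functors \cite{Rin}. It is part (1) that ties it to spans and intersections. For products of Grassmannians, the theorem gives a numerical criterion.

\begin{cor}\label{c:schubert}
The vector $(d_1,\dots,d_k;n)$ is sparse if and only if there is a trivially sparse vector $\ee=(e_1,\dots,e_k;p)$, with $1\leq p\leq n$ and $\max(0,p+d_i-n)\leq e_i\leq\min(p,d_i)$, such that the product of Schubert classes
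$$\prod_{i=1}^k\sigma_{(n-p-d_i+e_i)^{e_i}}$$
is a nonzero multiple of the class of a point in $Gr(p;n)$.
\end{cor}

\begin{proof}
The $i$th factor is the class of the Schubert variety of subspaces $P$ with $\dim(P\cap U_i)\geq e_i$. The codimensions of these varieties add up to $p(n-p)-\langle\ee,\dd-\ee\rangle$. General translates meet properly, by Kleiman's theorem. So the condition on the product says exactly that $\langle\ee,\dd-\ee\rangle=0$ and that a generic configuration has a subconfiguration of dimension $\ee$. If $\dd$ is sparse, the core is such a subconfiguration. The converse follows from Lemma \ref{l:gen}(1).
\end{proof}

\section{Cross-ratios}\label{sec-cross}

In this section, we show that an indecomposable generic configuration generates a projective geometry, and we find cross-ratios inside it.

We recall two facts about a modular lattice of finite length \cite[Chapter IV]{Bir}. First, it is complemented if and only if its top element is a join of atoms, and if and only if its bottom element is a meet of coatoms. Second, if it is complemented and is not a nontrivial direct product, then the join of any two distinct atoms contains a third atom.

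\begin{prop}\label{p:geom}
Let $M$ be a generic configuration whose dimension vector $\beta$ is a Schur root. Let $h$ be the greatest common divisor of the entries of $\beta$, and put $\ell=n/h$. Then $L(M)$ is complemented, and its atoms have dimension $h$. If $\ell\geq3$, there are a division subring $D\subset\Mat_h(\Omega)$ and an identification $M_o=D^\ell\otimes_D\Omega^h$ under which $L(M)$ is the lattice of all right $D$-subspaces of $D^\ell$.
\end{prop}

\begin{proof}
For $x\in L=L(M)$, let $\rho(x)$ be the intersection of the elements covered by $x$, with $\rho(0)=0$. This map is additive. The fact is known \cite{Her}, and the argument is as follows. If $y\subset x$ and $x$ covers $c$, then $c\cap y$ equals $y$ or is covered by $y$. Hence $\rho(y)\subset\rho(x)$. Now let $x,y$ be arbitrary and put $z=\rho(x)+\rho(y)$. The intervals $[\rho(x),x]$ and $[\rho(y),y]$ are complemented, so $x+y$ is a join of atoms of $[z,x+y]$. This interval is then complemented, and so $\rho(x+y)\subset z$.

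Apply Lemma \ref{l:main} to $\rho$ and $\theta_\beta$. The proper subconfiguration $\rho M\subset M$ has nonnegative weight, so it is zero by Lemma \ref{l:gen}(2). Hence $L$ is complemented. A product decomposition of $L$ would split $M$. Therefore the span of any two atoms contains a third. In particular, all atoms have the same dimension $h'$, and $h'$ divides $h$.

Conversely, the arrows of $M$ are block matrices whose blocks are independent generic $h\times h$ matrices. By Amitsur's theorem, these blocks lie in a division subring $\Delta\subset\Mat_h(\Omega)$ (see \cite[\S3.2]{Row}). The exact functor $-\otimes_\Delta\Omega^h$ preserves spans and intersections. So every element of $L$ has dimension divisible by $h$, and $h'=h$.

For $\ell\geq3$ we use the classical von Staudt constructions. Write $M_o=A_1\oplus\dots\oplus A_\ell$ with $A_i$ atoms. Using a third atom in each $A_1+A_j$, identify all the $A_i$ with $W=\Omega^h$ so that $\Gamma_{1j}(1)\in L$. Here
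$$\Gamma_{ij}(\lambda)=\{w_i-(\lambda w)_j: w\in W\},\qquad\lambda\in\End(W),$$
and $w_i$ is the copy of $w$ in $A_i$. For distinct $i,j,k$, put $G=(\Gamma_{ij}(\lambda)+A_k)\cap(\Gamma_{ik}(1)+A_j)$. Then
\begin{align*}
\Gamma_{ik}(\nu\lambda)&=(\Gamma_{ij}(\lambda)+\Gamma_{jk}(\nu))\cap(A_i+A_k),\\
\Gamma_{ij}(\lambda+\nu)&=(G+\Gamma_{kj}(\nu))\cap(A_i+A_j),\\
\Gamma_{kj}(-\lambda)&=(G+A_i)\cap(A_j+A_k).
\end{align*}
Since $\Gamma_{ij}(1)=\Gamma_{ji}(1)$, these formulas show that $D=\{\lambda:\Gamma_{ij}(\lambda)\in L\}$ is independent of $i,j$ and is a ring. If $0\neq\lambda\in D$, then $\Gamma_{ij}(\lambda)\cap A_i=0$ because $A_i$ is an atom. So $\lambda$ is invertible, and $\Gamma_{ji}(\lambda^{-1})=\Gamma_{ij}(\lambda)$ shows that $\lambda^{-1}\in D$.

Every atom $A$ is a complement to $\sum_{j\neq i}A_j$ for some $i$. It therefore has the form $\{\sum_j(\lambda_jw)_j: w\in W\}$ with $\lambda_i=1$. Put $C_j=\sum_{k\neq i,j}A_k$. The identities
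$$\Gamma_{ij}(-\lambda_j)=(A+C_j)\cap(A_i+A_j),\qquad A=\bigcap_{j\neq i}(\Gamma_{ij}(-\lambda_j)+C_j)$$
show that a subspace of this form lies in $L$ if and only if all $\lambda_j$ lie in $D$. Every element of $L$ is a span of atoms, so the proof is complete.
\end{proof}

\begin{prop}\label{p:ratio}
In Proposition \ref{p:geom}, suppose that $\beta$ is imaginary, and put $r=4-q(\beta)/h^2\geq4$. Then $L(M)$ contains $r$ subspaces that form a generic configuration with dimension vector $(h^r;2h)$ in their span.
\end{prop}

\begin{proof}
If $\ell=1$, then $X(\beta)$ is a point and $q(\beta)>0$, which is excluded. If $\ell=2$, all entries of $\beta$ are $0$, $h$ or $2h$. Then $X(\beta)$ is a power of $Gr(h;2h)$, and its dimension shows that the exponent is $r$. So we may assume that $\ell\geq3$.

Put $t=r-3$ and $b=1-q(\beta)=th^2-(h^2-1)$. By (B), either $t\geq2$ or $t=h=1$. We will find $\lambda_1,\dots,\lambda_t\in D$ that are simultaneously conjugate to independent generic matrices. Then
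$$A_1,\ A_2,\ \Gamma_{12}(1),\ \Gamma_{12}(\lambda_1),\ \dots,\ \Gamma_{12}(\lambda_t)$$
are the required subspaces.

A matrix commuting with $D$ induces an endomorphism of $M$, so it is scalar. Hence the center $Z$ of $D$ is a subfield of $\Omega$. The simple algebra $D\otimes_Z\Omega$ embeds in $\Mat_h(\Omega)$ with scalar centralizer, so it equals $\Mat_h(\Omega)$. The field $Z$ is finitely generated over $F$, because $M$, and with it all of $L(M)$, is defined over a finitely generated field.

Choose a finite separable splitting field $Z'$ of $D$. After a change of basis in $W$, we have $D\subset\Mat_h(Z')$, so $M$ is isomorphic to a configuration defined over $Z'$. Since $M$ is generic,
$$\operatorname{trdeg}_FZ\geq\dim X(\beta)-(n^2-1)=b.$$
As $F$ is perfect, $Z$ has a separating transcendence basis. This gives $z_1,\dots,z_b\in Z$ and derivations $\partial_1,\dots,\partial_b$ of $Z'$ with $\partial_iz_j=\delta_{ij}$.

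For $\lambda\in D$, put $J(\lambda)=(\lambda,\partial_1\lambda,\dots,\partial_b\lambda)\in\Mat_h(\Omega)^{b+1}$. The vector $J(z_j\lambda)-z_jJ(\lambda)$ has $\lambda$ in the position of $\partial_j$ and zeros elsewhere. Hence $J(D)$ spans $\Mat_h(\Omega)^{b+1}$ over $\Omega$. Moreover, $J(D)$ is a vector space over an infinite field, namely $\mathbb{Q}$ in characteristic $0$ and $Z^p$ in characteristic $p$. It follows that $J(D)$ is Zariski dense.

Consider the condition that $\Mat_h(\Omega)^t$ be spanned by the tuples
\begin{equation}\label{e:span}
([y,\lambda_i])_{i=1}^t\quad(y\in\Mat_h(\Omega))\qquad\text{and}\qquad(\partial_j\lambda_i)_{i=1}^t\quad(1\leq j\leq b).
\end{equation}
This is an open condition on $(J(\lambda_1),\dots,J(\lambda_t))$, viewed as an arbitrary point of $\Mat_h(\Omega)^{(b+1)t}$. The open set is nonempty, because a general $t$-tuple of matrices has scalar centralizer, and then the commutators span a subspace of codimension $b$. By density, the condition holds for some $\lambda_1,\dots,\lambda_t\in D$.

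Let $g$ be a matrix whose entries are algebraically independent over $Z'$. Differentiate the tuple $(g\lambda_ig^{-1})_i$ with respect to the entries of $g$ and by the $\partial_j$. Up to conjugation by $g$, the results span the same space as \eqref{e:span}. So the $th^2$ entries of this tuple have linearly independent differentials. They are therefore algebraically independent over the perfect field $F$.
\end{proof}

\begin{thm}\label{t:cross}
Let $M$ be a generic configuration of dimension $\dd$. There are finitely many families of subspaces in $L(M)$ that form, in their respective spans, independent generic configurations with dimension vectors $(m_a^{r_a};2m_a)$, $r_a\geq4$, such that
$$\mu(\dd)=\sum_a\mu(m_a^{r_a};2m_a).$$
\end{thm}

\begin{proof}
By Theorem \ref{t:core}, we may replace $M$ by its core. Then $M$ is a sum of independent generic imaginary summands, with no $\Hom$ or $\Ext$ between any two.

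Let $A$ and $B$ be two of the summands, with dimension vectors $\alpha$ and $\beta$. If these vectors are proportional, then $\langle\alpha,\beta\rangle=0$ gives $q(\alpha)=q(\beta)=0$, and $\alpha=\beta$ by (B).

Suppose that they are not proportional. For $N\subset B$, we have $\Hom(A,N)=0$ and $\Ext(N,A)=0$. So $\theta_\alpha(N)\leq0$, with equality for $N=B$. The same holds with $A$ and $B$ exchanged. By Lemma \ref{l:gen}(2), the weight $\theta_\alpha+\theta_\beta$ vanishes on $A$ and $B$ and is negative on their proper nonzero subconfigurations. Add a small weight that is positive on $\alpha$ and negative on $\beta$. Lemma \ref{l:sep} now gives a lattice polynomial $P$ with $P(A)=A_o$ and $P(B)=0$. These equalities hold for all generic configurations of dimensions $\alpha$ and $\beta$.

Let $M^\alpha$ be the sum of the summands of dimension $\alpha$. Intersecting the polynomials just found over all $\beta\neq\alpha$ shows that $M^\alpha_o\in L(M)$. Hence $L(M^\alpha)\subset L(M)$. There are two cases.

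$\bullet$ If $q(\alpha)<0$, then $M^\alpha$ has one summand. Proposition \ref{p:ratio} gives a generic configuration of dimension $(h^r;2h)$ with $r\geq5$. It has $(r-4)h^2+1=1-q(\alpha)$ moduli.

$\bullet$ If $q(\alpha)=0$, then $h=1$. Let $m$ be the number of summands of $M^\alpha$. On each of them, the same four lattice polynomials from Proposition \ref{p:ratio} give four points of a projective line. The $m$ cross-ratios are algebraically independent, since the summands are independent. On $M^\alpha$ we get a configuration of dimension $(m^4;2m)$ whose matrix cross-ratio has algebraically independent eigenvalues. It is generic and has $m$ moduli.

In both cases the number of moduli is $\dim\Ext(M^\alpha,M^\alpha)$, and these numbers add up to $\mu(\dd)$. The configurations for different $\alpha$ are independent because the $M^\alpha$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
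Theorem \ref{t:core} shows that (1) implies (2). If $\dd$ is sparse, Theorem \ref{t:cross} gives at least one family, and any four of its members satisfy (3). Conversely, if $\dd$ is dense, the derived configurations of all points of the dense orbit are isomorphic. So a general derived configuration has a dense dimension vector, which excludes (2) and (3).

For the assertion about isomorphism, restrict to an open set where the derived subspaces involved have constant dimension. The pairs of nonisomorphic configurations with isomorphic restrictions to $P$ form a constructible set defined over $F$. By Theorem \ref{t:core}(4), this set contains no pair of generic points. So each of its finitely many irreducible pieces has a nondense projection to one of the two factors. Removing the closures of these projections gives the required open set.
\end{proof}

\section{The balanced case}\label{sec-bal}

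In this section, we return to products of Grassmannians and extend the explicit classification of \cite[Theorem 7.2]{CHZ}. We assume that $0<d_i<n$, since other entries can be deleted, and we put $S=\sum_id_i$. The \emph{spread} of $\dd$ is $\max d_i-\min d_i$. By duality, $\dd$ is dense if and only if its \emph{complement} $(n-d_1,\dots,n-d_k;n)$ is dense. If $S\leq n$, general subspaces are independent and $\dd$ is dense. For $S>n$ we use a form of the castling transformation of Sato and Kimura \cite{SK}.

\begin{lemma}\label{l:castle}
Suppose that $m=S-n>0$. Let $\dd'$ be the vector with ambient dimension $m$ whose entries are those $d_i$ that are less than $m$. Then $\dd$ is dense if and only if $\dd'$ is dense.
\end{lemma}

\begin{proof}
A general configuration is determined up to isomorphism by the kernel of the surjection $\bigoplus U_i\to V$, modulo $\prod GL(d_i)$. This kernel is the same as a general tuple of maps $\Omega^m\to\Omega^{d_i}$, modulo $GL(m)$. Up to $GL(d_i)$, the $i$th map is determined by its kernel, which has dimension $\max(m-d_i,0)$. These kernels form a general configuration whose dimension vector, after zeros are deleted, is the complement of $\dd'$.
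\end{proof}

Call $\dd$ \emph{reduced} if $2n\leq S\leq(k-2)n$. If $\dd$ is nonempty and not reduced, take the complement if necessary to arrange that $S<2n$. Then replace $\dd$ by the empty vector if $S\leq n$, and by $\dd'$ otherwise. Each passage to $\dd'$ lowers the ambient dimension and does not increase the spread. Repeating the step, we reach a vector $\dd^{\rm red}$ that is empty or reduced, and that is dense if and only if $\dd$ is.

\begin{thm}\label{t:bal}
Let $\dd$ have spread at most $s$.
\begin{enumerate}
\item If $\dd$ is dense, then $\dd^{\rm red}$ is empty or has ambient dimension less than $5s/2$. In particular, for each $s$ there are only finitely many reduced dense vectors of spread at most $s$.
\item If $s\leq3$, then $\dd$ is dense if and only if $\dd^{\rm red}$ is empty or is, up to complement, one of $(1^2,3^2,4;5)$ and $(1^2,4^3;6)$.
\end{enumerate}
\end{thm}

\begin{proof}
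We use two tests. First, a vector with four entries that add up to $2n$ is sparse \cite[Theorem 5.1]{CHZ}. Second, a vector with $k=5$ and $S=2n$ is sparse. Indeed, its two smallest entries add up to less than $n$, and replacing these two subspaces by their span reduces to the first test.

Let $\dd$ be reduced and dense. Being reduced forces $k\geq4$, and the first test excludes $k=4$. Let $a$ and $b$ be the smallest and largest entries. Taking the complement, we may assume that $a+b\leq n$. From $(d_i-a)(b-d_i)\geq0$ we get $d_i(n-d_i)\geq(n-a-b)d_i+ab$. Summing and using \eqref{e:count} gives
\begin{equation}\label{e:ab}
n^2-1\geq2n(n-a-b)+kab.
\end{equation}
Put $u=a+b$. Since $k\geq5$ and $4ab\geq u^2-s^2$, the right side is at least
$$2n^2-2nu+\tfrac54(u^2-s^2)\geq\tfrac65n^2-\tfrac54s^2.$$
Hence $n<5s/2$. Also $k\leq n+1$ by \eqref{e:count}. This proves (1).

Now let $s=3$, so that $n\leq7$. If $b\leq n/2$, then $\sum d_i(n-d_i)\geq Sn/2\geq n^2$, which is impossible. With $b>n/2$ and $b-a\leq3$, inequality \eqref{e:ab} leaves four possibilities for $(a,b;n)$.

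$\bullet$ $(1,3;4)$. By \eqref{e:count}, $k=5$ and all entries are $1$ or $3$. Since $8\leq S\leq12$, the vector contains $1,1,3,3$, so it is sparse.

$\bullet$ $(1,4;7)$. Equality must hold in \eqref{e:ab}. Thus $k=5$ and $S=2n$, so the vector is sparse.

$\bullet$ $(1,4;6)$. Here $k=5$. The entry $1$ occurs at least twice by \eqref{e:count}, and at most twice because $S\geq12$. The other three entries add up to $10$, $11$ or $12$. In the first case $S=2n$, and in the second the vector contains $1,3,4,4$. Only $(1^2,4^3;6)$ remains.

$\bullet$ $(1,4;5)$. The vector cannot contain $1,1,4,4$, so up to complement the entry $4$ occurs exactly once. We have $k\leq6$, and $k=6$ forces $(1^5,4;5)$, which is not reduced. So $k=5$, and \eqref{e:count} gives $\dd=(1,1,x,y,4;5)$ with $x,y\leq3$. Since $S\geq10$, we have $x+y\geq4$. If $x+y=4$, then $S=2n$. If $x+y=5$, the vector contains $1,2,3,4$. Only $(1^2,3^2,4;5)$ remains.

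Finally, both remaining vectors are dense. Three general subspaces whose dimensions add up to $2n$ can be replaced by their pairwise intersections without affecting density \cite[Lemma 4.10]{CHZ}. This gives $(1^2,2^3;6)$ and $(1^3,2^2;5)$. Lemma \ref{l:castle} turns these into the dense vectors $(1^2;2)$ and $(1^3;2)$.
\end{proof}

\section{Further examples and questions}\label{sec-further}

In Example \ref{ex-1}, the core is the line through the two points. The next example shows that the core can be smaller than the sum of the imaginary summands.

\begin{ex}
Take four hyperplanes and a two-dimensional subspace $U_5$, with $n\geq5$. The canonical decomposition is
$$((n-1)^4,2;n)=(3^4,2;4)+(n-4)\,(1^4,0;1).$$
The maps to a real summand are the linear forms that vanish on $U_5$. So the core is $U_5$, on which the hyperplanes cut four general points.
\end{ex}

In \cite[\S8]{CHZ}, the density problem is also posed for subvarieties defined by arbitrary linear relations among the subspaces. The criterion of Theorem \ref{t:main} fails in that generality.

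\begin{ex}\label{ex-cycle}
Let $Y$ parameterize the following data in $\PP^3$: a line $l$, three points $p_1,p_2,p_3$ on $l$, three planes $H_1,H_2,H_3$ containing $l$, and for $i=1,2$ two lines in $H_i$ through $p_i$. Then $Y$ is irreducible of dimension $4+3+3+4=14$.

Each of the eleven subspaces contains $p_1$ or lies in $H_2$. So all of them are preserved by the transvections with center $p_1$ and axis $H_2$. The same holds for $p_2$ and $H_1$. Every stabilizer of a general point therefore has dimension at least $2$, and its orbit has dimension at most $13$. Thus $Y$ has no dense orbit.

At a general point of $Y$, however, the eleven subspaces together with $0$ and $V$ are closed under spans and intersections. The configurations that they induce on derived subquotients of dimension $4$, $3$ and $2$ vary in families of dimension at most $14$, $7$ and $3$. These numbers do not exceed the dimensions $15$, $8$ and $3$ of the corresponding groups. So no derived configuration fails the dimension count, even if projections are allowed.
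\end{ex}

Our proofs give no useful bound on the length of the lattice polynomials, and they use quiver representations, which restricts them to type $A$. This leaves two questions.

\begin{pro}
Can the subspaces in Theorem \ref{t:main} be constructed with a number of spans and intersections that is polynomial in $n$ and $k$?
\end{pro}

\begin{pro}
Is there an analogue of Theorem \ref{t:main} for products of orthogonal or symplectic Grassmannians, if one may also take orthogonal complements?
\end{pro}

\end{document}
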